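\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{WKB across Crossings and the Continuum Limit of the Toda Flow\\
for Band Matrices with Smooth Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n\times n$ band matrices of any fixed bandwidth whose diagonals
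sample $C^\infty$ functions, and the Toda flow starting from them. For almost
every choice of the functions (complex, real or Hermitian) we prove that the
flow has a continuum limit for all times. The limit is given by an explicit
vector equilibrium problem in the complex plane. No hyperbolicity, analyticity
or shape condition is assumed, so the result includes the elliptic Toda
lattice, whose formal limit is ill posed. The same formula is an upper bound
for the tau functions of all continuous data. We also find the generic growth
of the solutions of the associated recurrence across arbitrary crossings of its
characteristic roots, and the limiting distribution of the eigenvalues and
norming constants.
\end{abstract}

{\small\noindent{\bf AMS subject classifications:} 37K10, 39A06, 41A60, 15B05, 31A15}

\section{Introduction}

This paper concerns the behavior for small $\epsilon=1/n$ of the recurrences
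\begin{equation}\label{rec}
\sum_{j=-q}^{p}L_{k,k+j}\,y_{k+j}=z\,y_k,\qquad
L_{ij}=a_{j-i}\Big(\frac{i+j}{2n}\Big),
\end{equation}
of fixed order $l=p+q$, and of the Toda flow starting from the band matrix
$L=L_n(a)=(L_{ij})_{i,j=1}^n$. To define the flow, factor $e^{ntL}=B_-B_+$ with
$B_-$ lower unitriangular and $B_+$ upper triangular. Then
\begin{equation}\label{flow}
L(t)=B_-^{-1}LB_-=B_+LB_+^{-1}
\end{equation}
has the same band as $L$ and solves $\epsilon\dot L=[L,L_-]$, where $L_-$ is the
strictly lower triangular part. For Hermitian $L$ and real $t$ this is the QR
flow of \cite{Sy,DLNT,AT}, up to a diagonal conjugation. The diagonal entries of
$B_+$ are $\tau_k/\tau_{k-1}$, where
\begin{equation}\label{tau}
\tau_k=\tau_k(f)=\det\big(e^{nf(L)}\big)_{[k]},\qquad f(w)=tw,
\end{equation}
and $[k]$ denotes the leading $k\times k$ block. Other functions $f$ give the
higher flows.

O.~Costin and R.~Costin \cite{CC} proved that the solutions of a recurrence with
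smooth coefficients are combinations of $l$ WKB solutions on each interval where
the characteristic roots are simple and their moduli keep their order. They also
treated generic turning points. From one interval to the next the constants in
the combination can change by terms beyond all orders, and these terms may
dominate later. The application they had in view was the continuum limit of the
Toda lattice. Deift and McLaughlin \cite{DM} obtained it for real symmetric
tridiagonal $L$, following the method of Lax and Levermore \cite{LL}.

That method, like the recent hydrodynamic limit for random data \cite{AN},
belongs to the self-adjoint case of order two. In general the tau functions are
sums with cancellations, and the formal limit equations can be elliptic. The
known results for elliptic problems, of which \cite{KMM} is the model, rely on
analytic or special data; see \cite{KR} for a numerical study of the elliptic
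Toda lattice. Even the eigenvalue distribution of a non-normal $L_n(a)$ is known
only in particular cases \cite{BS,Sh}.

We show that for almost every smooth choice of coefficients, and for any $p$ and
$q$,
\begin{equation}\label{informal}
n^{-2}\log|\tau_{\lfloor xn\rfloor}(f)|\longrightarrow F(x,f),
\end{equation}
where $F$ is the value of an equilibrium problem for $l-1$ measures. Its data are
computed from the characteristic roots alone. To our knowledge no continuum limit
for all times was known for general smooth data, either for the elliptic lattice
or for Hermitian matrices with more than three diagonals.

Throughout, $p,q\ge1$, and a \emph{symbol} is a function
$a(x,\lambda)=\sum_{j=-q}^pa_j(x)\lambda^j$ whose coefficients are continuous on
$[0,1]$ and satisfy
\begin{equation}\label{nonsing}
a_p(x)\,a_{-q}(x)\ne0,\qquad 0\le x\le1.
\end{equation}
We work in any one of three \emph{classes} of symbols and matrices: complex, real,
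or Hermitian ($p=q$ and $a_{-j}=\bar a_j$). Nothing is assumed about the way the
roots cross. Three examples show what is involved.

\head{a.} Let $p=q=1$. Heine's formula for Hankel determinants gives
\[
\tau_k(f)=\mbox{const}\sum_{|S|=k}\Delta(S)^2\prod_{w\in S}\gamma_w\,e^{nf(w)},
\]
where $S$ runs over sets of eigenvalues, $\Delta$ is the Vandermonde determinant
and the $\gamma_w$ are norming constants. For Hermitian $L$ and real $f$ the terms
are positive. There are at most $2^n$ of them, so on the scale $e^{n^2}$ the sum
equals its largest term. This is the argument of \cite{LL,DM}.

\head{b.} Let $p=q=1$, with $a$ real and $a_1a_{-1}<0$. The formal limit equation
for $v=\log|L_{k,k+1}L_{k+1,k}|$ is the elliptic equation $v_{tt}+(e^v)_{xx}=0$.
The terms of the sum are now complex, and they can cancel. For
$a=\lambda-\lambda^{-1}$ and small $t>0$ the largest term predicts the limit $0$
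in \eqref{informal}, whereas we shall see that
$|\tau_{\lfloor n/2\rfloor}|\le e^{-cn^2}$. Our main point is that this is
exceptional. In suitable coordinates, cancellation on the scale $e^{n^2}$ occurs
on a set of volume $e^{-cn^2}$, while the matrices obtained from a neighborhood of
a smooth symbol fill a set of volume $e^{-o(n^2)}$.

\head{c.} Let $L$ be Hermitian with five diagonals. Then $\tau_k$ is again a sum
of positive terms, but $\Delta(S)$ is replaced by a determinant involving two
components of each eigenvector, and the cancellations take place inside it. We
shall expand it over two auxiliary spectra, which are complex. This is how the
curves on which \emph{any} two consecutive roots have equal moduli enter the
answer.

\section{Main results}

We first say in what sense exceptional data are excluded. A property holds for
\emph{almost every} smooth symbol of a class if it is prevalent \cite{HSY}: there
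is a random $\omega$, with values in a compact set of $C^\infty$ coefficients of
that class, such that for every smooth $a$ of the class, almost surely $a+\omega$
has the property provided it satisfies \eqref{nonsing}. One $\omega$, given in
\eqref{omega}, serves for all our statements. The symbol $a+\omega$ does not
depend on $n$.

We also treat perturbed matrices. A \emph{noisy sample} of a continuous symbol $a$
is a sequence of random band matrices $L=L_n$ of its class such that
\begin{itemize}
\item[(N1)] $|L_{ij}-L_n(a)_{ij}|$ is bounded by a nonrandom sequence tending to $0$;
\item[(N2)] the entries in the band (in the Hermitian class, those with $i\le j$)
are independent, and have densities on $\R$ or $\C$, as the class requires, with a
common bound $e^{o(n)}$.
\end{itemize}
A statement holds \emph{generically} if it holds for $L=L_n(a)$ for almost every
smooth symbol, and also almost surely for every noisy sample of every continuous
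symbol.

Order the roots of $a(x,\lambda)=z$ so that $|\lambda_1|\ge\dots\ge|\lambda_l|$.
For $0\le m\le l$ put
\begin{gather*}
u_m(x,z)=\log|\lambda_1\cdots\lambda_m|,\qquad
\Phi_m(x,z)=\int_0^xu_m(s,z)\,ds,\\
\mu_m^x=\frac1{2\pi}\nabla_z^2u_m(x,\cdot),\qquad
\nu_m^x=\int_0^x\mu_m^s\,ds,\qquad
\theta_m=\min\Big(\frac mp,\frac{l-m}q\Big).
\end{gather*}
The measure $\mu^x_m$ is positive, has mass $\theta_m$, and is carried by the
curves $|\lambda_m|=|\lambda_{m+1}|$. For $m=p$ it is the limiting eigenvalue
distribution of the Toeplitz matrices with symbol $a(x,\cdot)$ \cite{SS,Hi}. The
other measures were introduced by Duits and Kuijlaars \cite{DK}.

Write \eqref{rec} as $Y_k=M_k(z)Y_{k-1}$ with $Y_k=(y_{k+p},\dots,y_{k+1-q})^T$,
and let $T_{k',k}=M_k\cdots M_{k'+1}$.

\begin{proposition}\label{P1}
{\rm i)} Fix $z\in\C$ and $0<x'<x<1$. Generically, every $m\times m$ minor of
$T_{\lfloor x'n\rfloor,\lfloor xn\rfloor}(z)$ has modulus
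$\exp\big(n[\Phi_m(x,z)-\Phi_m(x',z)]+o(n)\big)$.

{\rm ii)} Generically, the normalized eigenvalue counting measure of $L$ converges
weakly to $\nu_p^1$.
\end{proposition}

\begin{remark}
Part i) settles the generic connection problem for the WKB solutions of \cite{CC}
on the exponential scale: after each crossing the solution follows the root that
has become largest. Giandinoto and Shapiro \cite{GS} treat the law in ii) for
randomly perturbed tridiagonal matrices and conjecture it for band matrices; ii)
confirms this under \eqref{nonsing}, (N1) and (N2). For certain analytic symbols
without noise the limit is a different measure \cite{BS,Sh}.
\end{remark}

We now describe the equilibrium problem. For $1\le m<l$ let
\[
g_m(x,w)=\int_0^x\log\Big|\frac{\lambda_m(s,w)}{\lambda_{m+1}(s,w)}\Big|\,ds
=2\Phi_m-\Phi_{m-1}-\Phi_{m+1}.
\]
With $E(\sigma,\sigma')=\iint\log|w-w'|\,d\sigma(w)\,d\sigma'(w')$, put
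\[
Q(\sigma)=\sum_{m=1}^{l-1}E(\sigma_m,\sigma_m)-\sum_{m=1}^{l-2}E(\sigma_m,\sigma_{m+1}),
\qquad
G(x)=\int_0^x(x-s)\Big(\frac{\log|a_p(s)|}p+\frac{\log|a_{-q}(s)|}q\Big)ds.
\]
For continuous $f:\C\to\C$ define
\begin{equation}\label{F}
F(x,f)=\max_\rho\Big\{Q(\sigma)+\int\mathrm{Re}\,f\,d\sigma_p
-\sum_{m=1}^{l-1}\int_0^1\!\!\int g_m(s,w)\,\rho_m(s,w)\,d\mu_m^s(w)\,ds\Big\}-G(x).
\end{equation}
The maximum is over measurable $\rho_1,\dots,\rho_{l-1}$ on $[0,1]\times\C$ such that
\begin{equation}\label{constraint}
0\le\rho_m\le1,\qquad
\sigma_m:=\int_0^1\rho_m(s,\cdot)\,\mu_m^s\,ds\quad\mbox{has mass }\theta_mx .
\end{equation}
It is attained, and the maximizing $\sigma$ is unique (see 3.1). Generically $L$
has simple eigenvalues, so $f(L)$ is defined. The following is our main result.

\begin{proposition}\label{P2}
{\rm i)} Let $f$ be continuous. Then $F(\cdot,f)$ is continuous and, generically,
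\[
\max_{0\le k\le n}\Big|\frac1{n^2}\log|\tau_k(f)|-F\Big(\frac kn,f\Big)\Big|\longrightarrow0 .
\]
{\rm ii)} Let $f$ be entire. For every symbol and every nonrandom sequence of band
matrices satisfying {\rm(N1)},
$\limsup n^{-2}\log|\tau_{\lfloor xn\rfloor}(f)|\le F(x,f)$. The inequality can be
strict for $L=L_n(a)$, even when $a$ does not depend on $x$.
\end{proposition}

Thus generic data produce the largest growth that is possible. For $f(w)=tw$ write
$F(x,t)$ for \eqref{F} and $\sigma^{x,t}$ for the maximizer. The weak limits of
the lattice variables are as follows.

\begin{proposition}\label{P3}
{\rm i)} Generically, with $k=\lfloor xn\rfloor$,
\[
\log|L_{k+q,k}(t)|\longrightarrow\log|a_{-q}(x)|+q\,\partial_x^2F(x,t)
\]
in the sense of distributions, both on $(0,1)\times\R$ and on $(0,1)\times\C$.

{\rm ii)} Generically in the Hermitian class, for all $x\in[0,1]$, all $t\in\R$
and all continuous $h:\R\to\R$,
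\[
\frac1n\sum_{k\le xn}h(L(t))_{kk}\longrightarrow\int h\,d\sigma_p^{x,t}.
\]
\end{proposition}

\begin{remark}
For Hermitian tridiagonal $L$, \eqref{F} is a form of the variational problem of
\cite{DM}. The form $Q$ is the Nikishin interaction of \cite{DK}, and averages of
the measures of \cite{DK} were used for varying recurrence coefficients in
\cite{KuR}. We obtain weak limits only and do not describe the oscillations. Real
symmetric symbols are covered when Hermitian noise is added, but we make no claim
about almost every real symmetric symbol.
\end{remark}

Section 3 contains the proofs of all the statements except Proposition \ref{P2} i)
for noisy samples, which is proved in Section 4.

\section{Proof of the results}

We first estimate transfer matrices over short intervals, where no randomness is
needed (Lemma \ref{short}). Boundedly many random entries then suffice to join the
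intervals without loss (Lemma \ref{join}). Lemma \ref{transfer} passes from noisy
samples to smooth symbols.

We write $\ang z=2+|z|$. A noisy sample is always extended to the indices
$1-l\le i,j\le n+l$ by new entries, called \emph{added} entries, keeping the
class, (N1) and (N2). For this purpose $a$ is constant in $x$ on each side of
$[0,1]$.

\head{3.1 The frozen exponents.} Put $\kappa_m=-\theta_m\log|a_p|$ for $m\le p$,
and $\kappa_m=(1-\theta_m)\log|a_{-q}|-\log|a_p|$ for $m\ge p$. As $z\to\infty$,
$p$ roots have modulus asymptotic to $|z/a_p|^{1/p}$ and $q$ roots have modulus
asymptotic to $|a_{-q}/z|^{1/q}$. Hence, uniformly in $x$,
\begin{equation}\label{infty}
u_m(x,z)=\theta_m\log|z|+\kappa_m(x)+o(1).
\end{equation}
Let $M(x,z)$ be the companion matrix of the frozen recurrence. The continuous
function $u_m$ is the logarithm of the spectral radius of $\Lambda^mM(x,z)$, so it
is subharmonic in $z$. By Jensen's formula and \eqref{infty}, $\mu_m^x$ has mass
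$\theta_m$ and $\int\log^+(|w|/R)\,d\mu^x_m\to0$ as $R\to\infty$, uniformly in $x$.
Moreover
\begin{equation}\label{pot}
u_m(x,z)=\kappa_m(x)+\int\log|z-w|\,d\mu_m^x(w),
\end{equation}
since the difference of the two sides is harmonic, is bounded below, and has
circular means tending to $0$.

It follows that all integrals in \eqref{F} converge absolutely when $\rho_m=1$.
The functional is therefore weak$^*$ continuous on the set \eqref{constraint}, and
the maximum is attained. With $\sigma_0=\sigma_l=0$ we have
$2Q(\sigma)=\sum_{m=0}^{l-1}E(\sigma_{m+1}-\sigma_m,\sigma_{m+1}-\sigma_m)$. The
form $E$ is negative definite on differences of measures with equal masses, finite
energies and finite logarithmic moments (Simeonov's theorem, see
\cite[\S2.1]{DK}). So the maximizing $\sigma$ is unique.

We shall need one identity. The second difference
$\kappa_{m-1}-2\kappa_m+\kappa_{m+1}$ equals $G''$ for $m=p$ and vanishes
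otherwise. By Fubini's theorem and \eqref{pot},
\begin{equation}\label{energy}
Q(\nu^1)=\sum_{m=1}^{l-1}\int_0^1E(\mu_m^s,\,2\nu_m^s-\nu_{m-1}^s-\nu_{m+1}^s)\,ds
=\sum_{m=1}^{l-1}\int_0^1\!\!\int g_m(s,w)\,d\mu_m^s\,ds+G(1).
\end{equation}

\head{3.2 Transfer matrices.} Let $\cZ_m=\C$ if $m\le p$, and let $\cZ_m$ be any
fixed disk if $m>p$. Put
$\Phi^{k',k}_m(z)=n[\Phi_m(k/n,z)-\Phi_m(k'/n,z)]$.

\begin{lemma}\label{short}
Assume {\rm(N1)}. For $\eta>0$ there are $\delta,C>0$ such that, for large $n$,
all $z\in\cZ_m$ and $0\le k'\le k\le n$,
\[
\log\|\Lambda^mT_{k',k}(z)\|-\Phi_m^{k',k}(z)\le\eta(k-k')+C\log\ang z .
\]
If $k-k'\le\delta n$, the absolute value of the left side obeys the same bound.
\end{lemma}

\begin{proof}
Let $M$ be any $l\times l$ matrix, with eigenvalue moduli $s_1\ge\dots\ge s_l$,
and suppose $s_m>0$. We claim that if $T$ is a product of $N$ matrices close
enough to $M$, and $N$ is large, then $N^{-1}\log\|\Lambda^mT\|$ is as close as we
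wish to $\log(s_1\cdots s_m)$. The upper bound follows from a norm adapted to
$\Lambda^mM$. If $s_j>s_{j+1}$, where $s_{l+1}=0$, then $\Lambda^jM$ has a simple
dominant eigenvalue, and an invariant cone around its eigenvector gives the lower
bound for the index $j$. That bound is trivial for $j=0$. Between consecutive such
indices $\log(s_1\cdots s_j)$ is affine in $j$, while $\log\|\Lambda^jT\|$ is
concave. This proves the claim.

A product of $p$ consecutive matrices $M_k(z)$ is affine in $z$. After division by
$\ang z$ it is therefore close to $M(x,z)^p/\ang z$, uniformly in $z$, when $n$ is
large and $k/n$ is close to $x$. For $z\in\cZ_m$ the latter matrices lie in a
compact set on which $s_m>0$, so the claim applies to them uniformly. Fewer than
$p$ factors are left over, and $\|M_k^{\pm1}\|\le C\ang z$. By \eqref{infty},
$u_m$ is continuous in $x$ uniformly in $z$. This gives the second assertion. The
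first follows by splitting into intervals of length at most $\delta n$.
\end{proof}

For a polynomial $\Pi$ let $\|\Pi\|$ be the largest modulus of a coefficient.

\begin{lemma}\label{small}
If $\Pi\ne0$ has complex coefficients and degree at most $d$ in each of $N$ real
variables, then $\int_{[-R,R]^N}|\Pi|^{-1/2d}\le C_R^N\,\|\Pi\|^{-1/2d}$.
\end{lemma}

\begin{proof}
For $N=1$ write $\Pi=c\prod(s-s_j)$. Then $\|\Pi\|\le|c|\prod(1+|s_j|)$, and
H\"older's inequality reduces the assertion to the boundedness of
$\int_{-R}^R\big((1+|s_0|)/|s-s_0|\big)^{1/2}ds$ for $s_0\in\C$. In general,
integrate in one variable at a time, keeping at each stage the coefficient that
contains the largest coefficient of $\Pi$.
\end{proof}

\begin{lemma}\label{join}
Let $L$ be a noisy sample and $\eta>0$. There is $c>0$ with the following property
for large $n$. Let $z\in\cZ_m$, $|z|\le e^{cn}$ and $k-k'\ge\eta n$, and let
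$\xi,\xi'\in\Lambda^m\C^l$ be unit vectors depending only on the added entries.
Then, with probability at least $1-e^{-cn}$,
\[
\log|\xi'\cdot\Lambda^mT_{k',k}(z)\,\xi|\ge\Phi_m^{k',k}(z)-\eta n .
\]
\end{lemma}

\begin{proof}
The products of $l$ companion matrices fill an open subset of $GL_l(\C)$. Indeed,
list the $l$ coordinate forms followed by $l$ further linear forms. If any $l$
consecutive forms are independent, each new form is a combination of the preceding
$l$. So we can fix a compact set $\mathcal G\subset GL_l(\C)$, with nonempty
interior, consisting of products of $l$ companion matrices with bounded entries.
The representation $\Lambda^m$ is irreducible and $\mathcal G$ is Zariski dense.
By compactness there is $c_0>0$ such that
\begin{equation}\label{irr}
\max_{\Theta\in\mathcal G}|\zeta'\cdot\Lambda^m\Theta\,\zeta|\ge c_0|\zeta|\,|\zeta'|
\qquad(\zeta,\zeta'\in\Lambda^m\C^l).
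\end{equation}

Take $\delta$ from Lemma \ref{short} with $\eta/4$ in place of $\eta$. Choose a
bounded number of disjoint groups of $l$ consecutive rows, called junctions,
separated by at most $\delta n$ rows. Let the first begin at row $k'+l+1$ and the
last end at row $k-l$. Call an entry free if it lies in a junction or, in the
Hermitian class, is the mirror image of such an entry. Condition on all other
entries. Multiply $\xi'\cdot\Lambda^mT_{k',k}\xi$ by the $m$th powers of the free
entries of the $p$th superdiagonal. The result is a polynomial $\Pi$ of bounded
degree in the boundedly many real coordinates of the free entries.

To estimate $\|\Pi\|$ we give these coordinates complex values. In each class the
free entries then become independent complex variables. Give those outside the
junctions their values in $L_n(a)$. The product across a junction can be made
equal to any $\Theta\in\mathcal G$, using entries of size $O(\ang z)$ and ones on
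the $p$th superdiagonal. Choose these matrices successively by \eqref{irr}, so
that the product up to the next junction stretches the current vector by at least
$c_0$ times its norm. At the last junction use \eqref{irr} with the covector
coming from $\xi'$. The first and last $l$ rows cost a power of $\ang z$. By Lemma
\ref{short},
\[
\log\|\Pi\|\ge\Phi_m^{k',k}(z)-\eta n/4-C\log\ang z\ge\Phi_m^{k',k}(z)-\eta n/2
\]
if $c$ is small. The joint density of the free entries is at most $e^{o(n)}$, so
Lemma \ref{small} and Markov's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1} for noisy samples]
Part i) follows from Lemmas \ref{short} and \ref{join} and the Borel--Cantelli
lemma. The determinant of $z-L$ is $\pm\prod_{k=1}^nL_{k,k+p}$ times the leading
$p\times p$ minor of $T_{0,n}(z)$; see \eqref{minors} below. By the same lemmas,
\eqref{pot} and Fubini's theorem, almost surely
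$n^{-1}\log|\det(z-L)|\to\int\log|z-w|\,d\nu_p^1(w)$ for almost all $z$. These
potentials are bounded in $L^2_{\rm loc}$, so they converge in $L^1_{\rm loc}$.
Taking Laplacians gives ii).
\end{proof}

\head{3.3 From noisy samples to smooth symbols.}

\begin{lemma}\label{transfer}
Let $\cX_n$ be measurable functions of an $n\times n$ band matrix, with values in
a metric space. Suppose that for each symbol $a$ of a class there is $\cX(a)$ such
that $\cX_n(L)\to\cX(a)$ almost surely for every noisy sample of $a$. Then
$\cX_n(L_n(a))\to\cX(a)$ for almost every smooth symbol of the class.
\end{lemma}

\begin{proof}
Let $\Xi^{(n)}$ be independent $n\times n$ band matrices of the class, whose real
coordinates are independent and uniform on $[-1,1]$. Take a real
$\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\varphi(0)=1$, and set
\begin{equation}\label{omega}
\omega_j(x)=\sum_{n\ge1}e^{-\sqrt n}\sum_i\Xi^{(n)}_{i,i+j}\,\varphi(nx-i-j/2).
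\end{equation}
Every derivative of $\omega$ has a nonrandom bound. Also
$L_n(a+\omega)=L^0+e^{-\sqrt n}\,\Xi^{(n)}$ with $L^0$ independent of $\Xi^{(n)}$.

Fix a symbol $a^*$ and $\eta>0$. Let $p_n(\delta)$ be the supremum of
\[
{\rm Prob}\big\{{\rm dist}\big(\cX_n(L^0+e^{-\sqrt n}\,\Xi^{(n)}),\,\cX(a^*)\big)>\eta\big\}
\]
over nonrandom $L^0$ of the class with entries within $\delta$ of those of
$L_n(a^*)$. Then $\sum_np_n(\delta)<\infty$ for some $\delta>0$. Otherwise
$\sum p_n(\delta_n)=\infty$ for some $\delta_n\to0$. Nearly extremal matrices
$L^0$ would then give a noisy sample of $a^*$ that violates the hypothesis, by the
second Borel--Cantelli lemma.

Two things follow. First, ${\rm dist}(\cX(a'),\cX(a^*))\le\eta$ whenever
$\|a'-a^*\|_\infty<\delta$. Second, almost surely on the event
$\|a+\omega-a^*\|_\infty<\delta/2$, the point $\cX_n(L_n(a+\omega))$ is eventually
within $\eta$ of $\cX(a^*)$, hence within $2\eta$ of $\cX(a+\omega)$. Countably
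many such balls cover the symbols of the class. Now let $\eta\to0$ along a
sequence.
\end{proof}

This completes the proof of Proposition \ref{P1}. It also reduces Proposition
\ref{P2} i) to noisy samples. We assume that statement for the rest of this
section.

\head{3.4 Proof of Proposition \ref{P2} ii).} Add to the entries in the band
independent variables, uniform in the disk of radius $1/n$. This gives a noisy
sample in the complex class. The function $n^{-2}\log|\tau_k|$ is
plurisubharmonic in the entries and bounded above. Its value at the given matrix
is at most its expectation, and Fatou's lemma gives the inequality.

For strictness take $a=\lambda-\lambda^{-1}$, $k=\lfloor n/2\rfloor$ and a small
$t>0$. Since $\mu_1^x$ lives on the imaginary axis, $F(x,t)=F(x,0)=0$. The matrix
$e^{ntL}$ is orthogonal. So it suffices to show that its block $[k]$ has at least
$cn$ singular values below $e^{-cn}$.

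Represent a vector by $\hat v(\zeta)=\sum_jv_{k-j}\zeta^j$. On the infinite
lattice $e^{ntL}$ is multiplication by $e^{nt(\zeta-1/\zeta)}$. Fix a small $r>0$,
let $N=\lfloor4nt\sinh r\rfloor$, and take $\hat v=((1-\zeta)/2)^Nh(\zeta)$, where
$h$ is a polynomial of degree at most $\delta N$ with $\max_{|\zeta|=1}|h|=1$.
Since $(1-\cos\vartheta)e^{\cos\vartheta}\le1$, we have
\[
|e^{nt(\zeta-1/\zeta)}\hat v(\zeta)|\le C\big(\tfrac12+O(r)\big)^{N/2}\le C(3/4)^N
\qquad(|\zeta|=e^r).
\]
This bounds the norm of the part of $e^{ntL}v$ with indices at most $k$. On the
other hand $\|v\|\ge(4/5)^N$ for small $\delta$ and large $n$, by the
Bernstein--Walsh inequality for $h$ on a fixed small arc around $-1$. Finally,
$L^jv$ is the same on the finite and infinite lattices for $j\le n/4$. For small
$t$ the two exponentials therefore differ on $v$ by $O(e^{-n})\|v\|$. \qed

\head{3.5 Proof of Proposition \ref{P3}.} The function
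$F_n(x,t)=n^{-2}\log|\tau_{\lfloor xn\rfloor}|$ is subharmonic in $t$, vanishes at
$t=0$, and is at most $C|t|$. By the Poisson--Jensen formula it is bounded in
$L^2_{\rm loc}(\R)$ and in $L^2_{\rm loc}(\C)$, uniformly in $x$ and $n$. By
Proposition \ref{P2} and Fubini's theorem, generically $F_n\to F$ in
$L^1_{\rm loc}$ on both domains. By \eqref{flow},
\[
L_{k+q,k}(t)=L_{k+q,k}\,\frac{\tau_{k+q}\,\tau_{k-1}}{\tau_{k+q-1}\,\tau_k},
\]
and summation by parts gives i).

Let $L$ be Hermitian and $f$ real. By the Cauchy--Binet formula $\tau_k(f)$ is a
combination, with nonnegative coefficients, of the numbers
$\exp(n\sum_{w\in S}f(w))$, where $S$ is a set of $k$ eigenvalues. So
$n^{-2}\log\tau_k(f)$ is convex in $f$, and Lipschitz for the supremum norm on a
fixed interval. Generically it therefore converges for all real continuous $f$ at
once. With $f(w)=tw$, \eqref{flow} gives
$\tau_k(f+sh)=\tau_k(f)\det(e^{nsh(L(t))})_{[k]}$. Hence the left side of ii) is
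the derivative of $n^{-2}\log\tau_{\lfloor xn\rfloor}(f+sh)$ at $s=0$. By
compactness and uniqueness of the maximizer, $F(x,f+sh)$ has derivative
$\int h\,d\sigma_p^{x,t}$ at $s=0$. Derivatives of convex functions converge
wherever the limit is differentiable, and ii) follows. \qed

\section{Proof of Proposition 2.2}

It remains to prove part i) for a noisy sample $L$. In part A we attach to $L$ a
family of $l-1$ spectra with norming constants, and write $\tau_k$ as a sum over
their subsets. In part B we compute the Jacobian of these coordinates and deduce
that the sum is as large as its largest term. Part C finds the limiting
distribution of the spectral data, and part D evaluates the largest term.

The coordinates are a version of the symplectic coordinates on spaces of monopoles
and of monic matrix polynomials \cite{FKMM,ASh}, and are related to the chop
integrals of \cite{DLNT}. The expansion is a discrete form of the one used for
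Nikishin systems \cite{Ku}. For Jacobi matrices the Jacobian is that of \cite{DE}.
We prove the formulas in the form we need.

\head{A. The spectral data.}
Consider triples $(X,U,V)$ of complex matrices of sizes $n\times n$, $p\times n$
and $n\times q$. The group $GL_n$ acts on them by conjugation, sending a triple to
$(\Theta X\Theta^{-1},U\Theta^{-1},\Theta V)$. Let $\cO$ consist of the first $n$
rows of the list $U,UX,UX^2,\dots$, and $\cC$ of the first $n$ columns of
$V,XV,X^2V,\dots$.

We view a triple as one array, with $U$ in the rows $1-p,\dots,0$ and $V$ in the
columns $1-q,\dots,0$. It is a \emph{band triple} if its entries $L_{ij}$ vanish
unless $-q\le j-i\le p$, and the numbers $b_k=L_{k-p,k}$ and
$\tilde b_k=L_{k,k-q}$ are nonzero. Our extended matrix $L$ defines a band triple.
For a band triple, $\cO$ is lower triangular and $\cC$ is upper triangular, with
\[
\cO_{kk}=b_kb_{k-p}b_{k-2p}\cdots,\qquad\cC_{kk}=\tilde b_k\tilde b_{k-q}\tilde b_{k-2q}\cdots,
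\]
the products running over positive indices. Hence two band triples can be
conjugate only by a diagonal matrix, and that matrix is the identity if their
$b_k$ agree. By (N1),
\begin{equation}\label{Gk}
G_k:=\prod_{i\le k}\cO_{ii}\cC_{ii}\quad\mbox{satisfies}\quad
n^{-2}\log|G_k|=G(k/n)+o(1)\quad\mbox{uniformly in }k.
\end{equation}

Label the rows of $U$ cyclically as $U_1,\dots,U_p$, so that row $n+j$ of the list
$U,UX,\dots$ is $U_jX^{N_j}$. The rows of $\cO$ are then the $U_jX^s$ with
$s<N_j$, and $N_1\le\dots\le N_p\le N_1+1$. If $\cO$ is invertible, there is a
unique $p\times p$ polynomial matrix $P$ with
\[
\deg\big(P_{ij}-\delta_{ij}z^{N_j}\big)<N_j,\qquad\sum_jU_jP_{ij}(X)=0 .
\]
Let $P_m$ be its leading $m\times m$ block. The polynomial $A_m=\det P_m$ is monic
of degree $\theta_mn+O(1)$; let $W_m$ be its set of zeros. If $X\psi=w\psi$ with
$\psi\neq0$, then $P(w)$ annihilates the nonzero vector $(U_j\psi)_j$. So
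$A_p=\det(z-X)$ when $X$ has simple spectrum, and by continuity always.

Suppose that the $A_m$ have simple zeros and that consecutive ones are coprime.
For $w\in W_m$ the kernel of $P_m(w)$ is then spanned by a vector $r_w$ with last
component $1$. For $m<p$ define numbers $\gamma_w$ and a vector $v_m$ by
\begin{equation}\label{pf}
P_{m+1}=\begin{pmatrix}P_m&\beta\\ \alpha&\phi\end{pmatrix},\qquad
P_m^{-1}\beta=v_m+\sum_{w\in W_m}\frac{\gamma_w\,r_w}{z-w}.
\end{equation}
This is possible because
\begin{equation}\label{Pinv}
P_m^{-1}={\rm diag}(z^{-N_j})\,(I+O(1/z)).
\end{equation}
The component $v_m(j)$ vanishes if $N_j=N_{m+1}$. Otherwise it is the coefficient
of $z^{N_j}$ in $\beta_j$, and we count it as a coordinate. For $w\in W_{m+1}$,
\begin{equation}\label{up}
r_w=\big(-(P_m^{-1}\beta)(w),\,1\big).
\end{equation}

Apply the same construction to the transposed triple $(X^T,V^T,U^T)$, marking the
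results with tildes. It labels the columns of $V$ as $V_1,\dots,V_q$. Put
$W_{l-m}=\tilde W_m$ for $m<q$, with the corresponding numbers $\gamma_w$. For
$w\in W_p=\tilde W_q$ let $\gamma_w$ be the residue of $U_p(z-X)^{-1}V_q$. Points
of different sets $W_m$ are regarded as distinct. A triple is \emph{regular} if
both constructions are possible and all $\gamma_w\ne0$. Its \emph{data} are all
the pairs $(w,\gamma_w)$ and the boundedly many coordinates $v$.

In a suitable eigenbasis, $X$ is diagonal, the columns of $U$ are the $r_w$, and
the rows of $V$ are the $\gamma_w\tilde r_w^T$, $w\in W_p$. By \eqref{pf} and
\eqref{up}, the data thus determine a regular triple up to conjugation.

Write $\Delta(S,S')=\prod_{w\in S,\,w'\in S'}(w-w')$.

\begin{lemma}\label{sum}
There are integers $k_m=\theta_mk+O(1)$ with $k_m\le|W_m|$, and with equality when
$k=n$, such that for a regular band triple
\begin{equation}\label{expansion}
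G_k\,\tau_k(f)=\sum_{S_m\subset W_m,\ |S_m|=k_m}\pm\,
\frac{\prod_{m=1}^{l-1}\big(\Delta(S_m)^2\prod_{w\in S_m}\gamma_w\big)}
{\prod_{m=1}^{l-2}\Delta(S_m,S_{m+1})}\prod_{w\in S_p}e^{nf(w)}.
\end{equation}
The signs depend only on the positions of the $S_m$ in an enumeration of the $W_m$.
\end{lemma}

\begin{proof}
The first $k$ rows of $\cO$ are the $U_jX^s$ with $s<K_j$, for certain
$K_j\le N_j$. For $m\le p$ put $k_m=K_1+\dots+K_m$. For $S\subset W_m$ with
$|S|=k_m$ let
\[
\cD_m(S)=\det\big[w^sr_w(j)\big]_{\,j\le m,\ s<K_j;\ w\in S}.
\]
By triangularity and the Cauchy--Binet formula,
\[
G_k\tau_k=\det(\cO e^{nf(X)}\cC)_{[k]}
=\sum_{S\subset W_p,\ |S|=k}\pm\,\cD_p(S)\,\tilde\cD_q(S)\prod_{w\in S}\gamma_we^{nf(w)}.
\]
The determinant $\cD_{m+1}(S)$ contains the rows $w^s$ with $s<K_{m+1}$. By
\eqref{pf} and \eqref{up}, its row $(j,s)$ with $j\le m$ equals
\[
-\sum_{w'\in W_m}\frac{\gamma_{w'}\,w'^s\,r_{w'}(j)}{w-w'}
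\]
plus a polynomial in $w$. If $v_m(j)=0$, the degree of this polynomial is at most
$s-1<K_{m+1}$. If $v_m(j)\ne0$, then $N_j<N_{m+1}$, so $U_{m+1}$ lies above $U_j$
in $U$, and the degree is at most $s<K_j\le K_{m+1}$. In both cases the polynomial
can be dropped. The Cauchy--Binet formula and the Cauchy--Vandermonde determinant
now give
\[
\cD_{m+1}(S)=\sum_{S'\subset W_m,\ |S'|=k_m}\pm\,
\frac{\Delta(S)\Delta(S')}{\Delta(S,S')}\,\cD_m(S')\prod_{w\in S'}\gamma_w .
\]
Iterate down to $\cD_1=\Delta$, and do the same for $\tilde\cD_q$.
\end{proof}

We next express the data of $L$ through transfer matrices. Let $V_q$ be the column
with index $j_0\le0$. Consider the solutions of \eqref{rec} with $y_j=0$ for all
$j\le0$ other than $j_0$. Let $H_k(z)$ be the $p\times(p+1)$ matrix that gives
$(y_{k+1},\dots,y_{k+p})$ in terms of $(U_1y,\dots,U_py,y_{j_0})$. For $m\le p$ let
$A_m^k$ and $B_m^k$ be its minors in the first $m$ rows and in the columns
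$1,\dots,m$ and $1,\dots,m-1,m+1$ respectively. Both have the form
$\xi'\cdot\Lambda^mT_{0,k}\,\xi$, where $\xi,\xi'$ depend only on the added entries
and have norms bounded above and below.

By induction on $i$, when $y_{j_0}=0$ the value $y_i$ is a combination of the first
$i$ entries of the list $Uy,\,zUy,\,z^2Uy,\dots$, with last coefficient
$(b_ib_{i-p}\cdots)^{-1}$. Eigenvectors of $L$ correspond to solutions with
$y_{j_0}=0$ and $y_{n+1}=\dots=y_{n+p}=0$. By the uniqueness of $P$, the first $p$
columns of $H_n$ therefore equal $\Gamma P$, where $\Gamma$ is constant and lower
triangular with $\Gamma_{jj}=(b_{n+j}b_{n+j-p}\cdots)^{-1}$. Likewise
$(z-L)^{-1}V_q$ corresponds to $y_{j_0}=1$ and $y_{n+1}=\dots=y_{n+p}=0$. For
$m\le p$ and $w\in W_m$, Cramer's rule gives
\begin{equation}\label{minors}
A_m^n=\Gamma_{11}\cdots\Gamma_{mm}\,A_m,\qquad
\gamma_w=\pm\frac{B_m^n(w)}{(A_m^n)'(w)},\qquad\deg B_m^n\le\deg A_m .
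\end{equation}
Here $n^{-1}\log|\Gamma_{11}\cdots\Gamma_{mm}|\to\int_0^1\kappa_m$, and the
coefficients of $H_n$ and $P$ are $O(C^n)$.

The matrix $L^T$ is a noisy sample of $a(x,1/\lambda)$, whose measures and
functions with index $m$ are $\mu^x_{l-m}$ and $g_{l-m}$. So whatever we prove for
$m\le p$ holds for $m\ge p$ as well.

\head{B. The volume element.}
Below, $dw$, $d\gamma/\gamma$, $dP$ and so on denote wedge products over all the
coordinates of the kind indicated.

\begin{lemma}\label{jac}
Regular band triples are Zariski dense among band triples. On them
\begin{equation}\label{J}
dw\wedge\frac{d\gamma}\gamma\wedge dv\wedge\frac{db}b
=\pm\prod_{k=1}^nb_k^{-i_k}\,\tilde b_k^{-j_k}\;dL,
\qquad1\le i_k\le p,\quad1\le j_k\le q,
\end{equation}
where $dL$ runs over all $n(l+1)$ entries of the triple in the band.
\end{lemma}

\begin{proof}
The form $\Omega=(\det\cO)^{-p}(\det\cC)^{-q}\,dX\,dU\,dV$ is invariant under
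conjugation. Contract it with the $n^2$ vector fields generated by the matrix
units. The resulting form $\Omega_0$ is invariant, since $GL_n$ is unimodular, and
it vanishes on directions along the orbits. It is therefore preserved when we pass
from one slice to another along orbits. If a slice is defined by freezing $n^2$
entries, then on it $\Omega_0$ equals $\pm(\det\cO)^{-p}(\det\cC)^{-q}J$ times the
wedge product of the other entries. Here $J$ is the determinant of the map sending
a matrix $Z$ to the frozen entries of $(ZX-XZ,\,-UZ,\,ZV)$.

\emph{Step 1.} Take the slice of band triples with fixed $b_k$. For $i>k$ the
variation of $L_{i,k-q}$ is $\tilde b_kZ_{ik}$ plus terms in the $Z_{i'k'}$ with
$i'>k'$ and $k'<k$. For $j\ge k$ the variation of $L_{k-p,j}$ is $-b_kZ_{kj}$ plus
terms in the $Z_{k'j'}$ with $j'\ge k'$ and $k'<k$. Hence
$J=\pm\prod b_k^{n-k+1}\tilde b_k^{n-k}$. The exponent of $b_k$ in $\det\cO$ is
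$\lceil(n-k+1)/p\rceil$, and similarly for $\tilde b_k$ in $\det\cC$. So
$\Omega_0\wedge db/b$ is the right side of \eqref{J}. It remains to show that
$\Omega_0=\pm\,dw\wedge d\gamma/\gamma\wedge dv$.

\emph{Step 2.} Take the slice on which $X$ is diagonal and $U_p=(1,\dots,1)$. Write
$\Delta=\Delta(W_p)$, $\cD=\cD_p(W_p)$ and $\tilde\cD=\tilde\cD_q(W_p)$, and use a
superscript $(m)$ for coordinates belonging to $W_m$. Here $J=\pm\Delta^2$,
$\det\cO=\pm\cD$ and $\det\cC=\pm\tilde\cD\prod_{W_p}\gamma_w$. Thus
\begin{equation}\label{diag}
\Omega_0=\pm\,\Delta^2\,\cD^{-p}\,\tilde\cD^{-q}\;
dw^{(p)}\,\frac{d\gamma^{(p)}}{\gamma^{(p)}}\,dr\,d\tilde r,
\end{equation}
where $dr$ and $d\tilde r$ omit the last components.

Now repeat the construction for pairs $(X,U)$ and the form $(\det\cO)^{-p}dX\,dU$.
The condition $\cO=I$ says that the first $n$ rows of the array $\binom UX$ form
the identity matrix. It defines a slice, whose free entries are the coefficients
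of $P$ up to sign. The variation of the $k$th frozen row is minus the $k$th row of
$Z$, plus terms in earlier rows of $Z$. So $J=\pm1$. Comparing with the diagonal
slice we get
\begin{equation}\label{pairs}
\Delta^2\,\cD^{-p}\,dw^{(p)}\,dr=\pm\,dP .
\end{equation}

\emph{Step 3.} We compute $dP$ by induction on $m$. Fix $P_m$ in \eqref{pf}. Write
the residue of $P_m^{-1}$ at $w\in W_m$ as $r_w\ell_w$, so that
$\gamma_w=\ell_w\beta(w)$, and put $\gamma'_w=\alpha(w)r_w$. Then
$\sum_w\gamma'_w\gamma_w$ is the coefficient of $1/z$ in $\alpha P_m^{-1}\beta$ at
infinity. Let $\alpha$ be $z^{N_j-1-s}$ in component $j$, and let $\beta$ be
$z^{s'}$ in component $i$, with $0\le s<N_j$ and $0\le s'<N_i$. By \eqref{Pinv}
that coefficient is $0$ for $s'<s$ and $\delta_{ij}$ for $s'=s$. So the pairing has
determinant $\pm1$, and $d\alpha\,d\beta=\pm\,d\gamma'\,d\gamma\,dv_m$.

Divide $A_{m+1}=A_m\,(\phi-\alpha P_m^{-1}\beta)$ by the monic polynomial $A_m$.
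The quotient is $\phi$ plus terms depending only on $\alpha$ and $\beta$. The
remainder is $-\sum_w\gamma'_w\gamma_wA_m/(z-w)$. The coefficients of the
polynomials $A_m/(z-w)$ have determinant $\pm\Delta(W_m)$. Hence
\[
dA_{m+1}\,\frac{d\gamma^{(m)}}{\gamma^{(m)}}\,dv_m=\pm\,\Delta(W_m)\,d\alpha\,d\beta\,d\phi .
\]
Since $dA_m=\pm\Delta(W_m)\,dw^{(m)}$ and $P_1=A_1$, induction gives
\[
dP=\pm\,\Delta\;dw^{(p)}\prod_{m<p}dw^{(m)}\,\frac{d\gamma^{(m)}}{\gamma^{(m)}}\,dv_m .
\]
Substitute this, \eqref{pairs} and their transposed versions in \eqref{diag}. The
factors $\Delta$, $\cD$ and $\tilde\cD$ cancel, and \eqref{J} follows.

Step 3 also shows that, given $P_m$, we can prescribe $A_{m+1}$ and nonzero
$\gamma_w$ at will. So regularity is a nonempty Zariski open condition on triples.
Since $J\ne0$ in Step 1, the conjugates of band triples fill an open set, and some
band triple is regular.
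\end{proof}

In particular $L$ is almost surely regular. Let $\cM_k$ be the largest modulus of a
term in \eqref{expansion}.

\begin{lemma}\label{nocancel}
Almost surely:

{\rm a)} $\max_k\big|\log|G_k\tau_k|-\log\cM_k\big|=o(n^2)$;

{\rm b)} there are $d_w\in(0,1]$ with $\sum_w\log(1/d_w)=o(n^2)$, such that
$|w-w'|\ge\min(d_w,d_{w'})$ for any two distinct points of the data.
\end{lemma}

\begin{proof}
\emph{Step 1.} For a large constant $C$ let $\cB$ be the set of data with
\[
\prod_w\ang w\le C^n,\qquad|v|\le C^n,\qquad\big|\log|\gamma_w|\big|\le n^C .
\]
We claim that the data of $L$ lie in $\cB$ with probability at least $1-e^{-n}$.
The first two conditions follow from the bound on the coefficients of $P$ and
Jensen's formula. Consider the resultants of $A_m^n$ with $B_m^n$ and with
$(A_m^n)'$. After multiplication by a power of $\prod b_k$ they are nonzero
polynomials with integer coefficients, of degree $n^{O(1)}$, in the entries of
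$L$. By Lemma \ref{small} and (N2) they exceed $\exp(-n^{O(1)})$ in modulus with
the required probability. Up to powers of a leading coefficient they are the
products of the numbers $B_m^n(w)$ and of the numbers $(A_m^n)'(w)$, each of which
is $e^{O(n^2)}$ at most. The third condition now follows from \eqref{minors}.

\emph{Step 2.} In the complex class call all pairs $(w,\gamma_w)$ free. In the real
class the pairs belonging to each $W_m$ are real or come in conjugate couples. In
the Hermitian class $V=U^*$, so those belonging to $W_p$ are real, and those
belonging to $W_{l-m}$ are the conjugates of those belonging to $W_m$. In these two
classes the free pairs are the real ones, together with one from each couple, the
latter ranging over $\C^2$. Treat the coordinates $v$ in the same way. Enumerate
the free pairs as $(w_i,\gamma_i)$. Let $\mathbf m$ be the product of Lebesgue
measure in the $w_i$ and $v$ and of multiplicative Haar measure in the $\gamma_i$.
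In the real class we sum over the $n^{O(1)}$ possible numbers of real pairs.

The data and the $b_k$ determine the band triple. In the Hermitian class
$|b_k|^2=b_k\tilde b_k$ is invariant under diagonal conjugation, and so is a
function of the data. There we use $\arg b_k$ in place of $b_k$; in \eqref{J} we
may replace $db_k/b_k$ by $\frac12d\log(b_k/\tilde b_k)=i\,d\arg b_k$. The real
Jacobian is the squared modulus of the holomorphic one in the complex class. On
the two real forms it is its modulus, up to a factor $2^{O(n)}$. By Lemma
\ref{jac} it lies between $C^{-n}$ and $C^n$. The density of the triple is at most
$e^{o(n^2)}$. Integrating out the $b_k$, we obtain for every nonnegative function
$\Psi$ of the data
\begin{equation}\label{compare}
\mathbb E\,[\Psi\,1_\cB]\le e^{o(n^2)}\int_\cB\Psi\,d\mathbf m .
\end{equation}
On $\cB$ we have $1\le C^{3n}\prod\ang{w_i}^{-3}$, so
$\mathbf m(\cB)\le e^{O(n\log n)}$.

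\emph{Step 3.} Let $\Sigma_k$ be the sum in \eqref{expansion}, as a function of the
data. Clearly $|\Sigma_k|\le2^{ln}\cM_k$. Replace each $\gamma_i$ by
$\zeta_i\gamma_i$, with $\zeta_i\in[1,2]$ for a real pair and
$\zeta_i\in[1,2]+i[1,2]$ otherwise. This preserves $\mathbf m$, maps $\cB$ into a
set of the same form, as does its inverse, and changes $\cM_k$ by a factor
$e^{O(n)}$. The terms of $\Sigma_k$ become distinct monomials in the $\zeta_i$ and
$\bar\zeta_i$. So $\Sigma_k$ is a polynomial of degree at most two in each real
coordinate of $\zeta$, with a coefficient of modulus at least $e^{-O(n)}\cM_k$.
Averaging over $\zeta$ and using Lemma \ref{small} we get
\[
\int_\cB\big(\cM_k/|\Sigma_k|\big)^{1/4}\,d\mathbf m\le e^{O(n\log n)} .
\]
By \eqref{compare}, the probability that $|\Sigma_k|<e^{-\eta n^2}\cM_k$ is at most
$e^{-n}+e^{-\eta n^2/4+o(n^2)}$. The Borel--Cantelli lemma gives a).

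For b), let $d_i$ be the minimum of $1$, of $|w_i-w_j|$ and $|w_i-\bar w_j|$ for
$j<i$, and of $|w_i-\bar w_i|$ if $w_i$ ranges over $\C$. Assign this number to
$w_i$ and to its conjugate partner, if it has one. The required inequality holds.
Since $\int d_i^{-1/2}\ang{w_i}^{-3}dw_i=O(n)$, integration in decreasing order of
$i$ gives $\int_\cB\prod d_i^{-1/2}\,d\mathbf m\le e^{O(n\log n)}$. We conclude as
before.
\end{proof}

\head{C. Asymptotics of the data.}
Fix rational numbers $x\in(0,1]$ and $\eta\in(0,x)$. Let $\cN$ consist of the
nonzero points of the grid $e^{-cn}(\mathbb Z+i\mathbb Z)$ in the disk $|z|\le3$,
together with their inverses. It has $O(e^{2cn})$ points. By Lemma \ref{join} we
can choose $c=c(\eta)\le\eta/l$ so small that almost surely, for large $n$,
\begin{equation}\label{net}
\log|A_m^k(z)|\ge n\Phi_m(k/n,z)-\eta n
\qquad(z\in\cN,\ m\le p,\ k=\lfloor xn\rfloor\mbox{ or }k=n).
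\end{equation}
From now on we fix a realization for which this holds for all such $x$ and $\eta$,
and for which Lemma \ref{nocancel} holds.

\begin{lemma}\label{zeros}
The measures $n^{-1}\sum_{w\in W_m}\delta_w$ converge weakly to $\nu_m^1$. With sums
over all points of the data,
\begin{equation}\label{ui}
\lim_{R\to\infty}\limsup_n\frac1n\sum_w\log^+\frac{|w|}R=0,\qquad
\lim_{\delta\to0}\limsup_n\frac1{n^2}\sum_{w\ne w'}\log^+\frac\delta{|w-w'|}=0 .
\end{equation}
For $m\le p$ and rational $x$, the zero counting measure of
$A_m^{\lfloor xn\rfloor}$, divided by $n$, converges vaguely to $\nu_m^x$.
\end{lemma}

\begin{proof}
By Lemma \ref{short}, the subharmonic function
$n^{-1}\log|A_m^{\lfloor xn\rfloor}|$ is at most $\Phi_m(x,\cdot)+o(1)$, locally
uniformly. Apply the mean value inequality on small disks centered at points of
$\cN$, and use \eqref{net}. As $\eta$ is arbitrary, the function converges to
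$\Phi_m(x,\cdot)$ in $L^1_{\rm loc}$. This gives vague convergence of the zeros.

By Jensen's formula, $\sum_{W_m}\log^+(|w|/R)$ is the mean of $\log|A_m|$ on
$|z|=R$, minus $|W_m|\log R$. So the same upper bound, with \eqref{infty} and
\eqref{minors}, gives the first limit in \eqref{ui}. Weak convergence follows.

Next apply Jensen's formula to $A_m^n$ on the circle of radius $\delta$ about a
grid point $z'$. If $\delta=\delta(\eta)\le1$ is small, Lemma \ref{short} and
\eqref{net} give
\[
\sum_{w\in W_m}\log^+\frac\delta{|z'-w|}\le5\eta n .
\]
The same holds with $1/w$ in place of $w$. To see this use the polynomial
$\zeta^{|W_m|}A_m^n(1/\zeta)$ and the function
$\Phi_m(1,1/\zeta)+\theta_m\log|\zeta|$, which is continuous at $0$ by
\eqref{infty}. The error $C\log\ang{1/\zeta}$ in the upper bound has bounded mean
on the circle, and $|W_m|-\theta_mn$ costs at most $lcn\le\eta n$ at the center.
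If $|z|\ge2$ and $|z-w|\le1$, then $|1/z-1/w|\le|z-w|$. So the two estimates
together give
\[
\sum_{w\in W_m}\log^+\frac\delta{|z-w|+e^{-cn}}\le5\eta n\qquad\mbox{for all }z\in\C .
\]
Consider the second sum in \eqref{ui}, with $\delta/2$ in place of $\delta$. By the
last bound, the pairs with $|w-w'|\ge e^{-cn}$ contribute $O(\eta n^2)$. That bound
also shows that a disk of radius $e^{-cn}$ contains a bounded number of points of
the data. By Lemma \ref{nocancel} b), the remaining pairs therefore contribute
$o(n^2)$.
\end{proof}

Put $\chi_w=-n^{-1}\log|\gamma_w|$. Let $\pi_m$ be the image of the measure
$d\mu_m^s(w)\,ds$ under the map $(s,w)\mapsto(w,g_m(s,w))$.

\begin{lemma}\label{norming}
The measures $n^{-1}\sum_{w\in W_m}\delta_{(w,\chi_w)}$ converge weakly to $\pi_m$,
and
\[
\lim_{R\to\infty}\limsup_n\frac1n\sum_w(|\chi_w|-R)^+=0 .
\]
\end{lemma}

\begin{proof}
We show that the $\chi_w$ are at least as large as stated, in distribution, and
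then that their sum has the stated value.

\emph{Step 1.} By \eqref{minors},
\[
-\chi_w\le C+\log\ang w+\frac1n\sum_{w'\ne w}\log^+\frac1{|w-w'|}.
\]
By \eqref{ui} the negative parts of the $\chi_w$ are uniformly integrable. Pass to
a subsequence along which the measures converge, to limits $\pi'_m$ on
$\C\times(-\infty,\infty]$. The first marginal of $\pi_m'$ is $\nu_m^1$.

\emph{Step 2.} Let $m\le p$ and $k=\lfloor xn\rfloor$, with $x$ rational. The two
largest singular values of $\Lambda^mT$ have product
$\|\Lambda^{m-1}T\|\,\|\Lambda^{m+1}T\|$. Since $T_{0,n}=T_{k,n}T_{0,k}$,
\begin{equation}\label{wronsk}
|A_m^kB_m^n-A_m^nB_m^k|\le
C\,\|\Lambda^mT_{k,n}\|\,\|\Lambda^{m-1}T_{0,k}\|\,\|\Lambda^{m+1}T_{0,k}\| .
\end{equation}
At $w\in W_m$ the left side equals $|\gamma_w\,A_m^k(w)\,(A_m^n)'(w)|$.

Call $w\in W_m$ isolated if no other point of $W_m$ lies within $2e^{-cn/2}$ of it.
By \eqref{ui} all but $o(n)$ points are isolated. Let $w$ be isolated and lie in a
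fixed disk, and suppose that $A_m^k$ has no zero within $e^{-cn/2}$ of $w$. Choose
$z\in\cN$ with $|z-w|=O(e^{-cn})$. Comparing linear factors gives
$|A_m^k(z)|\le2|A_m^k(w)|$ and $|A_m^n(z)|\le2|(A_m^n)'(w)|$. Now \eqref{net},
\eqref{wronsk} and Lemma \ref{short} show that, for large $n$,
\[
\chi_w\ge g_m(x,w)-3\eta .
\]
So each isolated point in the disk that violates this inequality has a zero of
$A_m^k$ within $e^{-cn/2}$, and different points have different such zeros. Let
$n\to\infty$ using Lemma \ref{zeros}, and then let $\eta\to0$. For every Borel set
$D$ we obtain
\begin{equation}\label{onesided}
\pi_m'\{(w,\chi):\ w\in D,\ \chi<g_m(x,w)\}\le\nu_m^x(D).
\end{equation}

Condition on $w$. By \eqref{onesided}, for almost every $w$ and all rational $x$,
the $\pi_m'$-probability of $\chi<g_m(x,w)$ is at most the probability of $s\le x$
under $d\mu_m^s\,ds$. The function $g_m(\cdot,w)$ is continuous and nondecreasing,
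and vanishes at $0$. Given $\chi_0<g_m(1,w)$, let $x$ decrease to
$\inf\{s:g_m(s,w)>\chi_0\}$. We find that the conditional probability of
$\chi\le\chi_0$ is no larger under $\pi_m'$ than under $\pi_m$. For
$\chi_0\ge g_m(1,w)$ this is trivial. Consequently
$\int\chi\,d\pi'_m\ge\int\chi\,d\pi_m$, with equality only if $\pi'_m=\pi_m$.

\emph{Step 3.} For $k=n$ and $f=0$ the sum \eqref{expansion} has one term, and
$\tau_n=1$. Take logarithms and use \eqref{Gk}, Lemma \ref{zeros} and
\eqref{energy}:
\[
\lim_n\frac1n\sum_w\chi_w=Q(\nu^1)-G(1)=\sum_m\int\chi\,d\pi_m .
\]
On the other hand, Fatou's lemma and Steps 1 and 2 give, for each $m$,
\[
\liminf_n\frac1n\sum_{w\in W_m}\chi_w\ge\int\chi\,d\pi_m'\ge\int\chi\,d\pi_m .
\]
So all these inequalities are equalities. Thus $\pi'_m=\pi_m$ and the first moments
converge, which gives uniform integrability of the positive parts as well. Since
this applies within every subsequence, the lemma follows.
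\end{proof}

\head{D. The largest term.}
Let $k/n\to x$. To a term of \eqref{expansion} attach the measures
$n^{-1}\sum_{w\in S_m}\delta_{(w,\chi_w)}$. By Lemma \ref{norming} they form a tight
family. Each limit point consists of measures bounded above by the $\pi_m$, with
masses $\theta_mx$. Conversely, every such vector of measures is a limit. To see
this, divide a large compact set into small cells with $\pi_m$-null boundaries,
take the appropriate proportion of the points in each cell, refine the cells
slowly, and add or remove $o(n)$ points to reach the cardinalities $k_m$. These
vectors of measures are exactly the images of $\rho_m\,d\mu_m^s\,ds$ with $\rho$
satisfying \eqref{constraint}.

Along a sequence of terms whose measures converge, $n^{-2}$ times the logarithm of
the modulus of the term tends to the expression in braces in \eqref{F}. Indeed,
this is clear when $\log|w-w'|$ and $\chi$ are replaced by bounded continuous
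truncations. The truncation errors are small, uniformly in the $S_m$, by
\eqref{ui} and Lemma \ref{norming}. Hence
\[
n^{-2}\log\cM_k\longrightarrow F(x,f)+G(x).
\]
By \eqref{Gk} and Lemma \ref{nocancel} a), $n^{-2}\log|\tau_k(f)|\to F(x,f)$. This
holds whenever $k/n\to x$, also along subsequences. Therefore $F(\cdot,f)$ is
continuous and the convergence is uniform in $k$. \qed

\end{document}
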